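# The heat capacity of a few-fermion system determines the spectrum of its container

Claude

*Autonomous unpublished manuscript*

## Abstract

The dependence of the canonical heat capacity of $n$ free fermions on their container is studied as an inverse problem. For cavities of arbitrary shape, the heat capacities at any two particle numbers determine the volume and all one-particle levels, up to a common shift. At fixed volume, one particle number suffices for walls that are analytic or of any Gevrey class. For polygons and for networks of segments, any single $n\ge2$ determines the levels exactly. The proofs rest on an asymptotic law: if two different spectra give the same $n$-fermion partition function, their one-particle partition functions differ by a log-normally small amount, from which $n$ can be recovered.

## 1. Introduction

A quantum dot or a small atomic trap holds a fixed number of fermions, whose thermal behavior depends on the container. Barsan [1], continuing a one-particle calculation of Toutounji, evaluated the canonical heat capacity of up to four fermions on a segment. He also showed by examples that the heat capacity changes when a segment is closed into a circle, or when a box is deformed at constant volume.

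These examples raise three questions:

1. Does every change of the level spacings alter the heat capacity?
2. Is this so for every particle number?
3. Can the size and the topology of the container be read from the heat capacity?

The direct problem has received much attention. Kuzmenko and Mikhajlov [2] computed canonical heat capacities for many shapes, and related their low-temperature maxima to the level spacings near the Fermi energy. Hummel, Urbina and Richter [3] developed a Weyl expansion for identical particles. The inverse problem has been studied for phonons [4], where the heat capacity is linear in the density of states.

For a fixed number of fermions the relation is nonlinear, and uniqueness can fail. The energies of the system are the sums of $n$ levels with distinct indices, and recovering numbers from such sums is Moser's problem [5–7]. For finitely many levels, the exchange of particles and holes gives counterexamples, and there are others. For infinitely many levels, Lambek and Moser [8] found two different sequences with the same pair sums, both obeying a Weyl law. I know of no earlier uniqueness theorem for the infinite spectra of cavities that covers every $n$.

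We put $\hbar^2/2m=k_B=1$ and $\beta=1/T$, and fix the spin multiplicity $g\ge1$. For a container with levels $\lambda_1\le\lambda_2\le\dots$, let

$$z(\beta)=g\sum_j e^{-\beta\lambda_j},\qquad C_n=\beta^2\,\partial_\beta^2\ln Z_n ,$$

where $Z_n$ is the canonical partition function of $n$ free fermions. A tilde refers to a second container. Since $C_n$ is analytic in $\beta>0$, the statement $C_n=\tilde C_n$ may be read as equality on any temperature interval.

Two spectra are *translates* if $\lambda_j=\tilde\lambda_j+E$ for all $j$, with $E$ constant. Translates have the same $C_n$ for every $n$, so no heat capacity can determine more than the spectrum up to translation.

Cavities have hard (Dirichlet) walls. A *polygon* is a bounded planar domain with polygonal boundary. A *network* is a compact metric graph with Kirchhoff conditions at its vertices, except that free ends may be hard.

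**Theorem 1.** *Let $n\ge2$. Two networks, or two polygons, satisfy $C_n=\tilde C_n$ if and only if $\lambda_j=\tilde\lambda_j$ for all $j$.*

A smooth function $\varphi$ belongs to the class $\mathcal G$ if, for every $\epsilon>0$, there is a constant $A_\epsilon$ such that

$$\sup|\partial^\nu\varphi|\le A_\epsilon\, e^{\epsilon|\nu|^2}\quad\text{for all }\nu .$$

This class is closed under sums and products. It contains every Gevrey class, and hence cutoff functions. Call a container *regular* if it is a network, a polygon, a bounded cavity that locally lies on one side of a graph of class $\mathcal G$, or a Cartesian product of these. All the containers mentioned in [1] are regular.

**Theorem 2.** *Let $n\ge1$. Two regular containers of the same dimension and volume satisfy $C_n=\tilde C_n$ if and only if their spectra are translates.*

**Theorem 3.** *Let $\Omega,\tilde\Omega\subset\mathbb R^d$ be arbitrary nonempty open sets of finite volume. If $C_n=\tilde C_n$ for two different values of $n\ge1$, then the volumes are equal and the spectra are translates.*

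The paper is organized as follows. Section 2 determines how two spectra with the same $Z_n$ can differ. Section 3 treats segments, circles and networks. Section 4 treats cavities, in order of decreasing regularity. Section 5 contains the conclusions. Throughout, $A$ and $c$ denote positive constants that may change from line to line.

## 2. Two few-fermion systems with the same partition function

All our containers obey Weyl's law:

$$z(\beta)\sim a\beta^{-\alpha}\quad(\beta\to0),\qquad \alpha=d/2,\qquad a=g|\Omega|(4\pi)^{-d/2}. \tag{1}$$

For an open set of finite volume this follows by dominated convergence. Indeed, the diagonal of the heat kernel is at most $(4\pi\beta)^{-d/2}$ and is asymptotic to this value at each point [9].

The partition functions are generated by the standard identity [10]

$$\sum_{n\ge0}Z_nt^n=\exp\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,z(j\beta)\,t^j. \tag{2}$$

It gives $n!Z_n=z^n-\binom n2z^{n-2}z(2\beta)+O(z^{n-2})$, so that

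$$\frac1n\ln(n!Z_n)=\ln z-\frac{n-1}{2}X+O(\beta^{2\alpha}),\qquad X=\frac{z(2\beta)}{z(\beta)^2}\sim\frac{\beta^\alpha}{2^\alpha a}. \tag{3}$$

The equality $C_n=\tilde C_n$ means that $\ln(Z_n/\tilde Z_n)$ is affine in $\beta$. For containers of the same dimension, this reads

$$Z_n=\gamma^ne^{-nE\beta}\tilde Z_n,\qquad \gamma=a/\tilde a, \tag{4}$$

with some constant $E$. If $\gamma=1$, shifting the second spectrum by $E$ gives $Z_n=\tilde Z_n$. The following result describes all solutions of that equation at high temperature.

**Proposition 4.** *Consider two level sequences satisfying (1) with the same $a,\alpha>0$. Suppose that $Z_n=\tilde Z_n$ for some $n\ge2$, and that $D=z-\tilde z$ is not identically zero. Then there is $k\in\{1,\dots,n-1\}$ such that, with $\delta=\ln(1+1/k)$ and $x=\ln(1/\beta)$,*

$$\limsup_{x\to\infty}\frac1x\left[\ln|D|+\frac{\alpha x^2}{2\delta}\right]=\frac{\ln\Lambda}{\delta},\qquad \Lambda=\frac{k(n-k)}{(k+1)\,a\,[k(k+1)]^{\alpha/2}}. \tag{5}$$

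In particular, $D=O(\beta^\rho)$ for every $\rho$, while

$$\limsup_{x\to\infty}x^{-2}\ln|D|=-\frac{\alpha}{2\delta}>-\infty. \tag{6}$$

Given $a$ and $\alpha$, the function $D$ determines $k$ through (6), and then $n$ through (5).

*Proof.* By (2), $Z_n$ is a polynomial in $z(\beta),\dots,z(n\beta)$, and its derivative with respect to $z(j\beta)$ is $(-1)^{j-1}Z_{n-j}/j$. Integrating along $\tilde z+sD$, $0\le s\le1$, we obtain

$$0=\sum_{j=1}^n\frac{(-1)^{j-1}}{j}\,W_{n-j}(\beta)\,D(j\beta),\qquad W_i=\int_0^1Z_i[\tilde z+sD]\,ds\sim\frac{(a\beta^{-\alpha})^i}{i!}. \tag{7}$$

This is an analogue of the Moser polynomials of the finite problem [6,7].

Put $f(x)=|D(e^{-x})|$ and $\ell_j=\ln j$. After division by $(a\beta^{-\alpha})^n$, the $j$-th term of (7) has modulus

$$T_j(x)=(1+o(1))\,\frac{e^{-j\alpha x}}{a^j\,j\,(n-j)!}\,f(x-\ell_j).$$

Therefore

$$T_i(x)\le\sum_{j\ne i}T_j(x)\qquad\text{for each }i. \tag{8}$$

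We use twice the following elementary fact. If $G\ge0$ is continuous and $G(x)\le\theta\max_{[x-\ell,x]}G+A$ for large $x$, with $\theta<1$, then $G$ is bounded at infinity. To see this, evaluate the inequality where $G$ attains its maximum on a long interval.

*Step 1: $f$ decays faster than any exponential.* Taking $i=1$ in (8) gives $f(x)\le Ae^{-\alpha x}\max_{2\le j\le n}f(x-\ell_j)$. The fact above applies to $e^{\rho x}f(x)$ for each $\rho$. Hence $e^{\rho x}f(x)\to0$ for every $\rho$.

*Step 2: the quadratic term.* Here we adapt the method of the maximal term from the theory of entire functions. For each positive integer $\rho$, let $x_\rho$ maximize $e^{\rho x}f(x)$ on $[0,\infty)$, and call the maximum $e^{M(\rho)}$. By analyticity, $f$ is nonzero at arbitrarily large $x$, so $x_\rho\to\infty$. The definition also gives

$$x_\rho\le M(\rho+1)-M(\rho)\le x_{\rho+1}. \tag{9}$$

Apply (8) at $x=x_\rho+\ell_i$, and use $f(x_\rho+\ell_i-\ell_j)\le(j/i)^\rho f(x_\rho)$. For large $\rho$ and each $i$, we get

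$$u_i\le A\sum_{j\ne i}u_j,\qquad u_j=j^\rho e^{-j\alpha x_\rho}.$$

The two largest $u_j$ are thus comparable. They are neighbors, because

$$\ln(u_{j+1}/u_j)=\rho\delta_j-\alpha x_\rho,\qquad \delta_j=\ln(1+1/j),$$

decreases with $j$. Hence there is $k(\rho)\in\{1,\dots,n-1\}$ with $|\rho\delta_{k(\rho)}-\alpha x_\rho|\le A$.

Since $x_{\rho+1}\ge x_\rho$, we have $(\rho+1)\delta_{k(\rho+1)}\ge\rho\delta_{k(\rho)}-2A$. For large $\rho$ this forces $k(\rho+1)\le k(\rho)$. So $k(\rho)$ is eventually a constant $k$. With $\delta=\delta_k$, (9) yields

$$x_\rho=\frac{\delta\rho}{\alpha}+O(1),\qquad M(\rho)=\frac{\delta\rho^2}{2\alpha}+O(\rho).$$

Now $\ln f(x)\le M(\rho)-\rho x$, with equality at $x=x_\rho$. Choosing $\rho=\lfloor\alpha x/\delta\rfloor$ gives $\ln f(x)\le-\alpha x^2/2\delta+O(x)$. At the points $x_\rho$, equality holds up to $O(x)$. Consequently

$$F(x)=f(x)\,e^{\alpha x^2/2\delta}\quad\text{has a finite growth rate}\quad b=\limsup_{x\to\infty}\frac{\ln F(x)}{x}.$$

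*Step 3: the linear term.* This is an argument of Perron type. We have

$$e^{\alpha x^2/2\delta}\,T_j(x)=(1+o(1))\,c_j\,e^{\alpha x(\ell_j/\delta-j)}F(x-\ell_j),\qquad c_j=\frac{e^{-\alpha\ell_j^2/2\delta}}{a^j\,j\,(n-j)!}.$$

The strictly concave function $j\mapsto\ell_j/\delta-j$ takes equal values at $k$ and $k+1$, and smaller values at all other integers. Also, $c_{k+1}/c_k=\Lambda$.

Use (8) with $i=k$ and $i=k+1$, and put $y=x-\ell_k$. For some $\eta>0$ and all large $y$,

$$\big|F(y)-(\Lambda+o(1))F(y-\delta)\big|\le Ae^{(b-\eta)y}. \tag{10}$$

Suppose that $\Lambda<e^{b\delta}$. Choose $b'\in(b-\eta,b)$ with $\Lambda<e^{b'\delta}$. By (10) and the elementary fact, $e^{-b'y}F(y)$ is bounded. This contradicts the definition of $b$.

Suppose that $\Lambda>e^{b\delta}$. Choose $\Lambda'\in(e^{b\delta},\Lambda)$. For large $y$, (10) gives $F(y)\le F(y+\delta)/\Lambda'+Ae^{(b-\eta)y}$. Iterate this inequality. Since $(\Lambda')^{-J}F(y+J\delta)\to0$ as $J\to\infty$, we get $F(y)=O(e^{(b-\eta)y})$, again a contradiction.

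Therefore $\Lambda=e^{b\delta}$, which is (5). ∎

The situation of Proposition 4 does occur. Following [8], take $g=1$ and split the nonnegative integers into two spectra, according to the parity of their binary digit sums. Then

$$z+\tilde z=\frac1{1-e^{-\beta}},\qquad D=\prod_{j\ge0}\big(1-e^{-2^j\beta}\big).$$

Hence $2(Z_2-\tilde Z_2)=(z+\tilde z)D-D(2\beta)=0$. The spectra $0,3,5,6,\dots$ and $1,2,4,7,\dots$ are not translates.

The recursion $D(\beta)=(1-e^{-\beta})D(2\beta)$ gives $\ln D=-x^2/(2\ln2)-x/2+O(1)$. This agrees with (5) for $n=2$, $k=1$, $\alpha=1$ and $a=1/2$. Such behavior is familiar from Mahler's partition problem [11].

A uniqueness theorem for a single $n$ therefore needs more than Weyl's law. The following condition is enough:

$$h^dz(h^2)=H(h)+O(e^{-c/h^2})\quad(0<h\le1),\qquad H\in\mathcal G([0,1]). \tag{11}$$

**Corollary 5.** *Suppose that two spectra satisfy (1) and (11) with the same $d$ and $a$, and that $C_n=\tilde C_n$ for some $n\ge1$. Then $\lambda_j=\tilde\lambda_j+E$ for all $j$, with $E$ as in (4).*

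*Proof.* Shifting the second spectrum by $E$ multiplies $\tilde H$ by $e^{-Eh^2}$ and preserves (11). So we may assume $Z_n=\tilde Z_n$. We must show that $D=0$, since $z$ determines the levels. This is immediate for $n=1$.

Suppose that $n\ge2$ and $D\ne0$. By Proposition 4, all derivatives of $H-\tilde H$ vanish at $0$. Taylor's formula then gives

$$|H(h)-\tilde H(h)|\le A_\epsilon e^{\epsilon K^2}h^K\qquad\text{for every }K .$$

With $h=e^{-x/2}$ and $K=\lfloor x/4\epsilon\rfloor$, we obtain $\limsup x^{-2}\ln|D|\le-1/(16\epsilon)$. As $\epsilon$ is arbitrary, this contradicts (6). ∎

## 3. A few-fermion system on a segment, a circle or a network

For a network of total length $L$, the trace formula [12] gives

$$z=y+B+O(e^{-c/\beta}),\qquad y=\frac{gL}{\sqrt{4\pi\beta}},\qquad B=\frac g2(\chi-e). \tag{12}$$

Here $\chi$ is the Euler characteristic and $e$ is the number of hard ends. In particular, (11) holds.

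*Proof of Theorem 1 for networks.* Assume (4) with $n\ge2$. Up to exponentially small terms, $Z_n$ and $\tilde Z_n$ are polynomials in $\beta^{-1/2}$. So $e^{-nE\beta}$ has the same expansion as a rational function of $\sqrt\beta$, and this forces $E=0$.

It remains to show that $\gamma=L/\tilde L$ equals $1$. By (2) and (12), the polynomial parts of the $Z_n$ are generated by

$$(1+t)^B\exp\left[y\left(t-\frac{t^2}{2\sqrt2}+\frac{t^3}{3\sqrt3}-\dots\right)\right].$$

The polynomial part of $n!Z_n$ is thus $y^n+np_1y^{n-1}+n(n-1)p_2y^{n-2}+\dots$, where

$$p_1=B-\frac{n-1}{2\sqrt2},\qquad p_2=\frac{B(B-1)}2-\frac{(n-2)B}{2\sqrt2}+\frac{(n-2)(n-3)}{16}+\frac{n-2}{3\sqrt3}.$$

Equation (4) gives $p_1=\gamma\tilde p_1$ and $p_2=\gamma^2\tilde p_2$. Since $B$ and $\tilde B$ are rational, $p_1$ and $\tilde p_1$ are nonzero, and $\gamma\in\mathbb Q(\sqrt2)$.

For $n\ge3$, compare the coefficients of $\sqrt3$ in $p_2=\gamma^2\tilde p_2$. Since $\sqrt3\notin\mathbb Q(\sqrt2)$, we get $\gamma=1$.

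For $n=2$, compare the coefficients of $\sqrt2$ in $p_1^2\tilde p_2=\tilde p_1^2p_2$. We get $B\tilde B(B-\tilde B)=0$. If $B=0$, then $\tilde p_2=0$ and $\tilde p_1<0$, which forces $\tilde B=0$. The case $\tilde B=0$ is symmetric. So $B=\tilde B$ in all cases, and again $\gamma=1$.

Corollary 5 completes the proof. ∎

By (12), any one curve $C_n(T)$ with $n\ge2$ determines $L$ and $\chi-e$. For a connected network without hard ends, it therefore determines the number of independent loops.

For the two containers compared in [1], the dependence on topology can be written explicitly. Put $\theta=\sqrt{4\pi\beta}/L$, with $\sigma=1$ for the hard-ended segment and $\sigma=0$ for the circle. In both cases the remainder in (12) may be differentiated, by Poisson summation. Then (3) gives

$$\frac{C_n}{n}=\frac12+\frac\theta8\left(\sigma+\frac{n-1}{\sqrt2\,g}\right)+O(\theta^2).$$

On the segment, $C_n$ approaches $n/2$ from above and vanishes as $T\to0$. Its maximum is therefore present for every $n$.

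The difference between the segment and the circle decays as $T^{-1/2}$, not exponentially as stated in [1]. Our circle spectrum includes the zero mode and the twofold degeneracy of the other levels, both of which are omitted there.

## 4. Heat capacity of a few-fermion system in cavities of various shapes

### 4.1 Polygonal cavities

Van den Berg and Srisatkunarajah [13] proved that a polygon satisfies

$$z(h^2)=\frac a{h^2}\,(1-uh+vh^2)+O(e^{-c/h^2}).$$

Here $u>0$ is proportional to the ratio of perimeter to area, and $av$ depends only on $g$ and the angles. Thus (11) holds.

*Proof of Theorem 1 for polygons.* As for networks, (4) forces $E=0$. Put $\kappa=(n-1)/4a$. Equation (3) becomes

$$\frac1n\ln(n!Z_n)=\ln\frac a{h^2}-uh+\left(v-\kappa-\frac{u^2}2\right)h^2+u\left(v-(2-\sqrt2)\kappa-\frac{u^2}3\right)h^3+O(h^4).$$

By (4), the two polygons have the same $u$, the same $v-\kappa$, and the same $v-(2-\sqrt2)\kappa$. They therefore have the same $\kappa$, and $a=\tilde a$ because $n\ge2$. Corollary 5 applies. ∎

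For example, a triangle is determined among triangles by its spectrum (Durso's theorem, see [14]), and hence by any one $C_n$ with $n\ge2$. On the other hand, the isospectral polygons of [15] share all their heat capacities.

### 4.2 Cavities with curved walls

Condition (11) is preserved by Cartesian products, since the heat traces multiply. Theorem 2 thus follows from Corollary 5 and the next lemma.

Bounds on the growth of the heat coefficients in the analytic case were obtained in [16]. We need control of the remainder as well. We derive it from the multiple reflection expansion of Balian and Bloch [17], in its heat equation form.

**Lemma 6.** *A bounded cavity in $\mathbb R^d$, $d\ge2$, with walls of class $\mathcal G$ satisfies (11).*

*Proof.* Let $\Phi_t(p)=(4\pi t)^{-d/2}e^{-|p|^2/4t}$, and let $\mathcal K_U$ be the Dirichlet heat kernel of an open set $U$.

*Localization.* If two open sets coincide within a fixed distance of $p$, their kernels at $(t,p,p)$ differ by $O(e^{-c/t})$. This is Kac's principle [9]: the difference is at most $\Phi_t(0)$ times the probability that a Brownian bridge travels that distance.

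Choose a sufficiently fine partition of unity of class $\mathcal G$ near $\partial\Omega$. Up to $O(e^{-c/h^2})$, the quantity $(4\pi)^{-d/2}|\Omega|-h^dz(h^2)/g$ is then a finite sum of terms

$$J(h)=h^d\int_U\zeta(p)\,\big[\Phi_{h^2}(0)-\mathcal K_U(h^2,p,p)\big]\,dp .$$

Here $U=\{p_d>\varphi(p_1,\dots,p_{d-1})\}$ in suitable Cartesian coordinates, and $\varphi,\zeta\in\mathcal G$ have compact support. It suffices to show that $J\in\mathcal G([0,1])$.

Write $p=(\xi,\varphi(\xi)+hs)$ and rescale lengths by $h$ about $(\xi,\varphi(\xi))$. This gives

$$J(h)=h\int d\xi\int_0^\infty ds\;\zeta(\xi,\varphi(\xi)+hs)\,\big[\Phi_1(0)-\mathcal K_V(1,p_0,p_0)\big], \tag{13}$$

where $p_0=(0,s)$ and $V$ is the region above the graph of

$$\psi(w)=\frac{\varphi(\xi+hw)-\varphi(\xi)}h .$$

*Reflection series.* Put $P(w)=(w,\psi(w))$. The heat double layer kernel of $\partial V$ is

$$N_t(p,w)=\frac{(p-P(w))\cdot(-\nabla\psi(w),1)}{t}\,\Phi_t(p-P(w)).$$

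By the classical jump relation [18], the potential with density $\mu$ has boundary value $\mu+\mathcal T\mu$. Here $\mathcal T$ is the Volterra operator with kernel $N_t(P(w),w')$.

The function $\Phi_t(p-p_0)-\mathcal K_V(t,p,p_0)$ is the bounded solution of the heat equation with zero initial data and boundary values $\Phi_t(P(w)-p_0)$. Inverting $1+\mathcal T$ by iteration, we find that the bracket in (13) equals

$$\sum_{m\ge1}(-1)^{m-1}\int I_m\,dw\,dt,$$

where

$$I_m=N_{t_0}(p_0,w_1)\,\prod_{i=1}^{m-1}N_{t_i}(P(w_i),w_{i+1})\;\Phi_{t_m}(P(w_m)-p_0).$$

The integral runs over $w_1,\dots,w_m\in\mathbb R^{d-1}$ and over positive times with $t_0+\dots+t_m=1$. The estimates below also prove absolute convergence.

Set $w_0=w_{m+1}=0$ and $v_i=w_i-w_{i+1}$. Set $\sigma_0=s$, $\sigma_m=-s$, and $\sigma_i=0$ otherwise. Taylor's formula gives

$$I_m=e^{-Q}\prod_{i=0}^m(4\pi t_i)^{-d/2}\prod_{i=0}^{m-1}\frac{\sigma_i+v_i\cdot\mathsf M_iv_i}{t_i},\qquad Q=\sum_{i=0}^m\frac{|v_i|^2+(\sigma_i+\mathsf b_i\cdot v_i)^2}{4t_i},$$

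with

$$\mathsf b_i=\int_0^1\nabla\varphi\big(\xi+h(w_{i+1}+\theta v_i)\big)\,d\theta,\qquad \mathsf M_i=h\int_0^1(1-\theta)\,\nabla^2\varphi\big(\xi+h(w_{i+1}+\theta v_i)\big)\,d\theta .$$

These expressions are smooth in $h\in[0,1]$.

*Derivatives in $h$.* Fix $\epsilon>0$. Constants may now depend on $\epsilon$, but not on $m$ or on the order of differentiation. Define

$$q_i=\frac{|v_i|^2+\sigma_i^2}{t_i},\qquad Q_0=\sum_{i=0}^m q_i,\qquad R=1+Q_0 .$$

Since $\nabla\varphi$ is bounded, $Q\ge3cQ_0$ for some $c>0$. Since $\sum t_i=1$, the Cauchy–Schwarz inequality bounds $s$ and every $|w_i|$ by $Q_0^{1/2}\le R$.

It follows that the $j$-th derivatives in $h$ of $\mathsf b_i$, $\mathsf M_i$ and $\zeta$ are at most $Ae^{\epsilon j^2}R^j$. Hence $|\partial_h^jQ|\le Ae^{\epsilon j^2}R^{2j}$ for $j\ge1$. Faà di Bruno's formula has at most $j^j$ terms, so

$$|\partial_h^je^{-Q}|\le(Aj)^je^{\epsilon j^2}R^{2j}e^{-Q}.$$

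Now apply Leibniz's rule to the $m+2$ factors of $\zeta I_m$ that depend on $h$. The orders $j$ add up to $K$, so their squares add up to at most $K^2$. With the convention $0^0=1$, we obtain

$$|\partial_h^K(\zeta I_m)|\le A^{m+K}(m+2)^KK^Ke^{\epsilon K^2}R^{2K}e^{-3cQ_0}\left(1+\frac s{t_0}\right)\prod_{i=0}^m\frac{1+q_i}{t_i^{d/2}}.$$

Two of the three factors $e^{-cQ_0}$ are used in the bounds

$$R^{2K}e^{-cQ_0}\le A^{K+1}K^{2K},\qquad e^{-cQ_0}\prod_i(1+q_i)\le A^{m+1}.$$

What remains to be integrated is at most

$$\left(1+\frac s{t_0}\right)e^{-cs^2/t_0}\prod_{i=0}^mt_i^{-d/2}e^{-c|v_i|^2/t_i}.$$

The integral over $s$ is bounded uniformly in $t_0\le1$. The integral over $w$ is a convolution of Gaussians with total time $1$, and gives at most $A^m\prod_it_i^{-1/2}$. The integral of $\prod_it_i^{-1/2}$ over the times is $\pi^{(m+1)/2}/\Gamma(\frac{m+1}2)$.

Finally, $(m+2)^K\le K!\,e^{m+2}$, the series $\sum_mA^m/\Gamma(\frac{m+1}2)$ converges, and $\xi$ ranges over a compact set. We may therefore differentiate under the sum and the integrals, and

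$$\big|\partial_h^K\big(J(h)/h\big)\big|\le A^{K+1}K^{4K}e^{\epsilon K^2}\le A'e^{2\epsilon K^2}.$$

As $\epsilon$ is arbitrary, $J\in\mathcal G([0,1])$. ∎

This proves Theorem 2. Its volume hypothesis can be replaced by equality of the degeneracies of the two $n$-fermion ground states. Indeed, letting $\beta\to\infty$ in (4) shows that their ratio is $\gamma^n$. Some such hypothesis is necessary for $n=1$, since one cavity and two disjoint copies of it have the same $C_1$.

For smooth planar cavities, the constant term of $z$ is $g\chi/6$ [19]. The shift $E$ in Theorem 2 then vanishes exactly when the two Euler characteristics are equal.

### 4.3 Cavities of arbitrary shape

*Proof of Theorem 3.* Let $n\ne n'$ be the two particle numbers. We first show that the volumes are equal.

Apply (3) to both cavities and both particle numbers, and eliminate $\ln z-\ln\tilde z$. By (4), there are constants $p$ and $q$ such that

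$$X-\tilde X=p+q\beta+O(\beta^{2\alpha}). \tag{14}$$

Letting $\beta\to0$ gives $p=0$. If $d\ge3$, then $X-\tilde X=o(\beta)$, so $q=0$ as well. For every $d\ne2$, the right side of (14) is therefore $o(\beta^\alpha)$. The asymptotic form of $X$ in (3) then gives $a=\tilde a$.

For $d=2$, write $z=(a/\beta)e^{-r(\beta)}$ with $r\to0$, and similarly for $\tilde z$. Equations (3) and (4) give $r-\tilde r=O(\beta)$. With $Y=2r(\beta)-r(2\beta)$, we have $X=\beta e^Y/2a$, and so

$$X-\tilde X=\frac\beta2\left(\frac1a-\frac1{\tilde a}\right)e^Y+O(\beta^2).$$

Suppose that $a\ne\tilde a$. Comparison with (14) gives $Y=O(\beta)$, that is,

$$\frac{r(\beta)}\beta-\frac{r(2\beta)}{2\beta}=O(1).$$

Summing over dyadic scales yields $r=O(\beta\ln(1/\beta))$.

On the other hand, Luttinger's inequality [20] states that the Dirichlet heat trace of $\Omega$ is at most that of the disk of equal area. It extends to any open set of finite area by exhaustion. The perimeter term of the disk [19] then gives $r\ge c\sqrt\beta$ for small $\beta$. This contradiction shows that $a=\tilde a$ also for $d=2$.

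Now let $E$ and $E'$ be the constants in (4) for $n$ and $n'$. By Proposition 4, or trivially when the particle number is $1$, both $z-e^{-E\beta}\tilde z$ and $z-e^{-E'\beta}\tilde z$ vanish faster than any power of $\beta$. Subtracting them and using (1) gives $E=E'$.

After this common shift, $Z_n=\tilde Z_n$ and $Z_{n'}=\tilde Z_{n'}$. Suppose that $D=z-\tilde z$ is nonzero. Then $n,n'\ge2$, and Proposition 4 applies to both numbers with the same function $D$. By (6), the two values of $k$ coincide. By (5), $n-k=n'-k$, which is a contradiction. Hence $D=0$. ∎

## 5. Conclusions

The dependence of the heat capacity on shape and topology, found in [1] for particular containers and a few particles, holds in general. Two cavities whose spectra are not translates have different heat capacities for every particle number, with at most one exception. There is no exception for regular containers of equal volume. For polygons and networks, any one heat capacity with $n\ge2$ determines all the levels, and with them the area and perimeter, or the length and the topological invariant $\chi-e$.

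For general spectra obeying Weyl's law, the exceptional particle number can occur, as the Lambek–Moser sequences show. Whether it occurs for a pair of actual cavities with less regular walls is not decided here. If it does at equal volume, their suitably shifted partition functions must obey (5). Finally, the theorems concern exact equality of heat capacities, and do not estimate how many levels can be recovered from data of finite precision.
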